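# Maximal convex sets in every finite dimension, and a strict hierarchy of choice principles for the reals

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a real vector space $V$, let $\mathrm{MCV}(V)$ say that every subset of $V$ has a maximal convex subset. Write $\mathrm{MCV}(\kappa)$ when $V$ has a basis of cardinality $\kappa$. In ZF, each of the following principles implies the next.

- **WO:** $\mathbb R$ is well-orderable.
- **SC:** for every $F\subseteq[\mathbb R]^{<\omega}$ with $\emptyset\in F$, there is a maximal $I\subseteq\mathbb R$ with $[I]^{<\omega}\subseteq F$.
- **CQ:** every graph on $\mathbb R$ has a maximal clique.
- **EQ:** every equivalence relation on $\mathbb R$ has a transversal.
- **Unif:** every binary relation on $\mathbb R$ can be uniformized.
- **CC:** countable choice holds for sets of reals.

### Previous results

Yoshinobu [Y] proved in ZF that
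$$\mathrm{MCV}(2)\Leftrightarrow\mathrm{CC},\qquad \mathrm{MCV}(3)\Leftrightarrow\mathrm{Unif},\qquad \mathrm{MCV}(2^\omega)\Leftrightarrow\mathrm{SC},$$
and that WO implies $\mathrm{MCV}(\kappa)$ for all well-orderable $\kappa$. For finite $n\ge4$, the known bounds were $\mathrm{SC}\Rightarrow\mathrm{MCV}(n)\Rightarrow\mathrm{Unif}$. He also records that CC does not imply Unif and, using $\mathrm{AD}_{\mathbb R}$, that Unif does not imply EQ.

His Questions 9.1–9.3 ask, among other things:

- how strong $\mathrm{MCV}(4)$ is;
- whether MCV in all well-orderable dimensions implies WO;
- whether any implication among WO, SC, CQ and EQ reverses.

Hamel bases [BSWY] and transcendence bases [HS] can exist without WO. The strongest result of this type known to us is Schilhan's [S]: WO can fail while every projective hypergraph on $\mathbb R$ has a maximal independent set. From an inaccessible cardinal, he obtains this for every hypergraph in $L(\mathbb R)$.

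### New results

**Theorem A (ZF).** For every integer $n\ge4$, $\mathrm{MCV}(n)$ is equivalent to CQ. Under DC, so is $\mathrm{MCV}(\omega)$.

In particular, $\mathrm{MCV}(4)$ yields a Vitali set. Let $\aleph(\mathbb R)$ be the least ordinal that does not inject into $\mathbb R$.

**Theorem B (ZF).** WO is equivalent to $\mathrm{MCV}(\aleph(\mathbb R))$, and hence to MCV in all well-orderable dimensions.

**Theorem C.** If ZFC with infinitely many strongly compact cardinals is consistent, then each of the following is consistent with ZF:

1. SC holds and WO fails.
2. CQ holds and there is no nonprincipal ultrafilter on $\omega$. In particular, SC fails.
3. EQ holds and CQ fails.

Part 1 covers all hypergraphs on the reals, with no definability restriction. Section 4 also separates $\mathrm{MCV}(3)$ from $\mathrm{MCV}(4)$ without large cardinals. Altogether,
$$\mathrm{MCV}(\aleph(\mathbb R))\Rightarrow\mathrm{MCV}(2^\omega)\Rightarrow\big[\cdots\Leftrightarrow\mathrm{MCV}(5)\Leftrightarrow\mathrm{MCV}(4)\big]\Rightarrow\mathrm{MCV}(3)\Rightarrow\mathrm{MCV}(2),$$
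and none of the four one-way arrows reverses. For the first two arrows, this is relative to the hypothesis of Theorem C.

This answers the three questions listed above. We do not determine $\mathrm{MCV}(\omega)$ without DC, or whether Theorem C needs large cardinals.

**Sources of the methods.** Theorem A uses the classical neighborliness of the moment curve (Carathéodory, Gale). It also uses the idea, from the face filtrations of [Y], of working downward in dimension. The bases in Section 6 are analogous to the balanced conditions of Larson and Zapletal [LZ], who also use higher amalgamation to exclude discontinuous homomorphisms. Obtaining amalgamation from a strongly compact cardinal is an idea from model theory; see [MS].

## 2. Proof of Theorem A

It suffices to show that $\mathrm{MCV}(4)$ implies CQ and that CQ implies every $\mathrm{MCV}(n)$, since MCV passes to subspaces.

### MCV(4) implies CQ

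Let $\gamma(u)=(u,u^2,u^3,u^4)$ and $K=\operatorname{conv}\gamma[\mathbb R]$. For $s,t\in\mathbb R$, there is an affine function $\ell$ with $\ell(\gamma(u))=(u-s)^2(u-t)^2$. It is nonnegative on $K$, and its zero set in $K$ is $[\gamma(s),\gamma(t)]$. So this segment is a face of $K$. Taking $s=t$ shows that $\gamma(s)$ is an extreme point.

Given a graph on $\mathbb R$, obtain $X$ from $K$ by deleting the open segment $(\gamma(s),\gamma(t))$ for all distinct nonadjacent $s,t$. Then $\gamma[\mathbb R]\subseteq X$.

For a clique $P$, the set $X_P=X\setminus\gamma[\mathbb R\setminus P]$ is convex. To see this, suppose $a,b\in X_P$ and some point of $(a,b)$ is outside $X_P$. That point is not extreme, so it lies in a deleted segment $(\gamma(s),\gamma(t))$. Then $a,b\in[\gamma(s),\gamma(t)]\cap X$, so $\{a,b\}=\{\gamma(s),\gamma(t)\}$. This contradicts that $P$ is a clique.

Let $W$ be a maximal convex subset of $X$. Then $P=\gamma^{-1}[W]$ is a clique. If $P'\supseteq P$ is a clique, then $W\subseteq X_{P'}$. Hence $W=X_{P'}$ and $P'=P$.

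### CQ implies MCV(n)

We show that every convex subset of $X\subseteq\mathbb R^n$ extends to a maximal one.

A *cell* is a nonempty convex set that is open in its affine hull. A cell is the relative interior of its closure, so it is determined by the rational balls it meets. Thus the cells inject into $\mathbb R$. It follows that CQ applies to any graph whose vertices are cells: make the unused reals adjacent to everything.

Call a convex $W\subseteq X$ *$d$-saturated* if it contains every cell $U$ of dimension at least $d$ with $\operatorname{conv}(W\cup U)\subseteq X$. Every convex subset of $X$ is $(n+1)$-saturated, and $0$-saturated sets are maximal. It suffices to extend a $(d+1)$-saturated $W$ to a $d$-saturated set.

Form a graph whose vertices are the $d$-dimensional cells $U\subseteq X$ with $W\cup U$ convex. Join distinct $U,U'$ when $W\cup U\cup U'$ is convex. Let $\mathcal C$ be a maximal clique. Convexity is a condition on pairs of points, so $W'=W\cup\bigcup\mathcal C$ is convex. It is still $(d+1)$-saturated.

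Suppose $U$ is a $d$-dimensional cell with $Z=\operatorname{conv}(W'\cup U)\subseteq X$. Let $A=\operatorname{aff}U$, and let $U^*\supseteq U$ be the interior of $Z\cap A$ in $A$. We claim that
$$(p,q)\subseteq W\cup U^*\qquad\text{for all }p\in U^*,\ q\in Z.$$
If $q\in A$, then $(p,q)\subseteq U^*$, because $p$ is an interior point of the convex set $Z\cap A$. If $q\notin A$, then $\bigcup_{u\in U^*}(u,q)$ is a $(d+1)$-dimensional cell inside $Z$. By saturation it lies in $W$. This proves the claim.

Consequently $D\cup U^*$ is convex for every convex $D$ with $W\subseteq D\subseteq Z$. So $U^*$ is a vertex adjacent to every other member of $\mathcal C$. By maximality $U^*\in\mathcal C$, and therefore $U\subseteq W'$. Hence $W'$ is $d$-saturated.

Finally, let $X\subseteq\bigcup_n\mathbb R^n$, the space of dimension $\omega$. Under DC, choose an increasing sequence of maximal convex subsets of the sets $X\cap\mathbb R^n$. Its union is a maximal convex subset of $X$. ∎

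## 3. Proof of Theorem B

One direction is [Y, Corollary 2.3]. For the other, let $\kappa=\aleph(\mathbb R)$ and $J=\mathbb R\setminus\mathbb Q$. The finitely supported functions $\kappa\to\mathbb R^2$ form a space of dimension $\kappa$.

Let $X$ consist of those $v$ for which there is a finite partial injection $f_v$ from $\kappa$ to $J$ such that:

- $v(\alpha)$ is a positive multiple of $(1,f_v(\alpha))$ for $\alpha\in\operatorname{dom}f_v$;
- $v(\alpha)=0$ otherwise.

For any partial injection $h$ from $\kappa$ to $J$, the set $X_h=\{v\in X:f_v\subseteq h\}$ is convex.

Suppose $[v,w]\subseteq X$. Then $f_v$ and $f_w$ agree on their common domain, since otherwise some coordinate would have rational slope somewhere on the segment. Thus $f_v\cup f_w=f_{(v+w)/2}$ is an injection.

Let $W$ be a maximal convex subset of $X$. Then $f=\bigcup_{v\in W}f_v$ is a partial injection. For any partial injection $h\supseteq f$ we have $W\subseteq X_h$, so $W=X_h$ and $h=f$. Hence $f$ is total or onto $J$. It cannot be total, so $J$ is well-orderable, and so is $\mathbb R$. ∎

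## 4. Separating dimensions three and four

The following uses standard Cohen-model arguments. By Theorem A, it shows that $\mathrm{MCV}(3)$ does not imply $\mathrm{MCV}(4)$.

**Proposition 1.** If ZF is consistent, then so is $\mathrm{ZF}+\mathrm{Unif}+\neg\mathrm{EQ}$.

*Proof.* Let $G=\langle c_\alpha:\alpha<\omega_2\rangle$ be generic over $L$ for $\mathbb A=\mathrm{Add}(\omega,\omega_2)$. Consider the inner model of sets hereditarily definable in $L[G]$ from $\omega_1$-sequences of ordinals. It satisfies ZF and contains all reals. By the ccc, each of its elements is definable from ordinals and some $G|\alpha$ with $\alpha<\omega_2$.

We use the standard fact that, for every real $z$, $L[G]$ is an $\mathbb A$-extension of $L[G|\alpha][z]$. This holds because $z$ is added by countably many coordinates, the quotient of a countable forcing is countable, and $\mathbb A$ absorbs countable forcings.

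Let $\varphi(x,y)$ define a relation on the reals from $G|\alpha$ and ordinals. Suppose the section at $x$ is nonempty, and put $W=L[G|\alpha][x]$. A witness lies in a Cohen extension of $W$ over which $L[G]$ is an $\mathbb A$-extension. By homogeneity, every Cohen extension of $W$ satisfies "there is $y$ such that $\mathbb A$ forces $\varphi(x,y)$".

Some $c_\beta$ with $\alpha\le\beta<\alpha+\omega_1$ is Cohen over $W$. By the fact above, the section at $x$ meets $W[c_\beta]$. Choosing its least element in the canonical well-order of $L[G|(\alpha+\omega_1)][x]$ uniformizes the relation within the inner model.

Now suppose a transversal for equality modulo finite is definable from $G|\alpha$ and ordinals. Some condition forces a particular finite modification of $c_\alpha$ into it. Flipping a bit of $c_\alpha$ that the condition does not mention puts a second member of the same class into the transversal. This is a contradiction. ∎

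## 5. The forcing for Theorem C

Work in ZFC. Let $\kappa_0<\kappa_1<\cdots$ be strongly compact, and put $\lambda=(\sup_n\kappa_n)^+$. From now on, reals are subsets of $\omega$. We use the standard theory of forcing and symmetric extensions [J].

A *complex* is a family $F$ of finite sets of reals that contains $\emptyset$ and is closed under subsets. A *solution* of $F$ is a maximal $I$ with $[I]^{<\omega}\subseteq F$. Fix one of three *kinds* of complexes:

- **SC:** all complexes;
- **CQ:** the families of finite cliques of graphs;
- **EQ:** the families of finite partial transversals of equivalence relations.

Each principle says exactly that all complexes of its kind have solutions. We add solutions in $\omega$ levels, each level treating the complexes named at earlier levels.

### Frames

Let $S=\bigoplus_{i<\omega}S_i$, where each $S_i$ is an $\mathbb F_2$-vector space of dimension $\lambda$. Put $S_{\le n}=\bigoplus_{i\le n}S_i$ and $\Gamma=\prod_i\mathrm{GL}(S_i)$.

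A *frame* is a graded subspace of $S$ of size less than $\lambda$. An *embedding* is an injective linear map preserving the grading. Let $\Gamma_M$ be the pointwise stabilizer of $M$. Extending bases gives the following facts about frames.

- **(L1)** Every embedding of a frame into $S$ extends to an element of $\Gamma$.
- **(L2)** If $D\subseteq A\cap B$, some $\pi\in\Gamma_D$ has $\pi A\cap B=D$.
- **(L3)** If $\pi\in\Gamma_D$ and $A\cap B=\pi A\cap B=D$, then some element of $\Gamma_B$ agrees with $\pi$ on $A$.

### Cohen reals

Let $\mathbb C$ consist of the linear maps from finite subspaces of $S_0$ to $\mathbb F_2$, ordered by extension. Its trivial condition is $0$, and $\Gamma$ acts by $\pi c=c\circ\pi^{-1}$. Two conditions that agree on their common domain have a least common extension $c\vee c'$.

Choosing a basis of $S_0$ identifies $\mathbb C$ with the usual ccc forcing adding $\lambda$ Cohen reals. Its generic is a linear map $g:S_0\to\mathbb F_2$. For frames $A,B$, an adapted basis and the product lemma give
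$$V[g|A]\cap V[g|B]=V[g|(A\cap B)].\tag{1}$$

Let $\mathcal N$ be the set of $\mathbb C$-names that are countable subsets of $\{\check k:k\in\omega\}\times\mathbb C$. Put $Y=\mathbb C\times\mathcal N$. For $e\subseteq Y$, write
$$e^g=\{\tau^g:(c,\tau)\in e,\ c\subseteq g\}.$$
The *support* of an element of $\mathbb C$, $\mathcal N$ or $Y$ is the countable frame generated by the domains of the conditions occurring in it.

### Tasks and conditions

We recursively define sets $Z_n$ of *atoms* and posets $Q_n\subseteq\mathcal P(Z_n)$, ordered by reverse inclusion. The group $\Gamma$ acts naturally on all of them. Start with $Z_0=\emptyset$ and $Q_0=\{\emptyset\}$.

Suppose $E\subseteq S_{\le n}$ is a countable frame. Suppose $\dot F$ is a $Q_n\times\mathbb C$-name that is fixed by $\Gamma_E$ and forced to be a complex of our kind. A *witness* for a finite $e\subseteq Y$ is a set $b\subseteq Z_n$ with $|b|\le\kappa_n$ such that
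$$(q,0)\Vdash e^{\dot g}\in\dot F\quad\text{for every }q\in Q_n\text{ containing }b.$$
Let $W(\dot F)$ be the set of all such pairs $(b,e)$. It is $\Gamma_E$-invariant.

A *task of level $n+1$* is a triple $T=(E,W(\dot F),t)$ of this form, with $t\in S_{n+1}\setminus\{0\}$. An *atom of level $n+1$* is a pair $(T,y)$ with $y\in Y$. Its support is $E+\langle t\rangle+\operatorname{supp}y$. Obtain $Z_{n+1}$ by adding these atoms to $Z_n$.

For a set $p$ of atoms, put $p(T)=\{y:(T,y)\in p\}$. Call $p$ a *condition* if $|p|<\lambda$ and, for every task $T$, every finite $e\subseteq p(T)$ has a witness for $T$ contained in $p$. Let $Q_{n+1}$ consist of the conditions contained in $Z_{n+1}$.

Finally, let $Q$ consist of the conditions contained in $\bigcup_nZ_n$. The definition immediately gives:

- **(F1)** An increasing union of fewer than $\lambda$ conditions is a condition.
- **(F2)** If $a\subseteq p\in Q_n$ and $|a|\le\kappa_n$, there is a condition $q$ with $a\subseteq q\subseteq p$ and $|q|\le\kappa_n$.
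- **(F3)** If $p\in Q$, then $p\cap Z_n\in Q_n$. If also $p\cap Z_n\subseteq q\in Q_n$, then $p\cup q\in Q$.

An object *lies over* a frame $M$ if its support is contained in $M$. A set lies over $M$ if all its members do. Anything lying over $M$ is fixed by $\Gamma_M$.

Fix a countable frame $E^*$ with every $E^*\cap S_i$ infinite. Every countable frame can be moved into $E^*$ by $\Gamma$.

**Lemma 2.** The number $\mu_n$ of atoms of $Z_n$ over $E^*$ is less than $\kappa_n$. At most $\nu^{\aleph_0}\cdot\mu_n$ atoms of $Z_n$ lie over a frame of infinite size $\nu$.

*Proof.* The second statement holds because supports are countable. For the first, use induction on $n$.

Given a countable frame $E$, fix a frame $A\supseteq E$ with each $A\cap S_i$ of dimension $\kappa_n$. Any pair $(b,e)$ with $b\in[Z_n]^{\le\kappa_n}$ and $e\in[Y]^{<\omega}$ can be moved over $A$ by $\Gamma_E$. At most $\kappa_n$ elements of $Z_n\cup Y$ lie over $A$. So there are at most $2^{\kappa_n}$ orbits of such pairs, and at most $2^{2^{\kappa_n}}$ invariant sets of them. Hence $\mu_{n+1}\le2^{2^{\kappa_n}}<\kappa_{n+1}$. ∎

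## 6. Amalgamation

In this section, $\kappa=\kappa_m$ for some $m\ge n$. A set of atoms is *consistent* if it is contained in a condition. Consistency is $\Gamma$-invariant.

**Lemma 3 (compactness).** Let $a\subseteq Z_n$ and $|a|<\lambda$. If every subset of $a$ of size less than $\kappa$ is consistent, then $a$ is consistent.

*Proof.* Assume $a\neq\emptyset$, so $n\ge1$, and put $\mu=\kappa_{n-1}$. By strong compactness, take a $\kappa$-complete ultrafilter $\mathcal U$ on $J=[a]^{<\kappa}$ containing $\{u:z\in u\}$ for every $z\in a$.

For $u\in J$, choose a nonempty $q_u\in Q_n$ containing $u$. For $z\in a$, choose $f_z\in\prod_uq_u$ with $f_z(u)=z$ whenever $z\in u$. Closing off in $\omega$ steps, find $\Phi\subseteq\prod_uq_u$ of size less than $\lambda$ that contains all the $f_z$ and has this property:

> For each finite $\Phi_0\subseteq\Phi$, there is $\Phi_1\subseteq\Phi$ with $|\Phi_1|\le\mu$ such that, for every $u$, the set $\{f(u):f\in\Phi_1\}$ contains the witnesses required by $\{f(u):f\in\Phi_0\}$.

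By Lemma 2 and $\kappa$-completeness, for each $f\in\Phi$ there are an atom $\ell_f$ over $E^*$ and elements $\pi_{f,u}\in\Gamma$ with $f(u)=\pi_{f,u}\ell_f$ for almost all $u$. For $f=f_z$, take $\pi_{f,u}=\pi_z$ independent of $u$.

Let $S^*=\bigoplus_iS_i^J/\mathcal U$, and let $d:S\to S^*$ be the diagonal embedding. Define embeddings $x_f:E^*\to S^*$ by $x_f(v)=[u\mapsto\pi_{f,u}v]$. Their ranges generate a graded space of size less than $\lambda$. Choose an embedding $h$ of that space into $S$ with $h\circ d$ the identity on $\sum_{z\in a}\pi_zE^*$.

Extend $h\circ x_f$ to $\pi_f\in\Gamma$, and put $z_f=\pi_f\ell_f$. Then $z_{f_z}=z$.

Suppose $\Phi'\subseteq\Phi$ has size at most $\mu$. There are at most $\mu$ potential linear relations among the vectors $x_f(v)$, for $f\in\Phi'$ and $v\in E^*$. By $\kappa$-completeness, for almost all $u$ the assignment $\pi_{f,u}v\mapsto\pi_fv$ therefore defines an embedding. By (L1), for almost all $u$, one element of $\Gamma$ sends $f(u)$ to $z_f$ for all $f\in\Phi'$ simultaneously.

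Apply this to each $\Phi'=\Phi_0\cup\Phi_1$. It shows that $\{z_f:f\in\Phi\}$ has all required witnesses. So this set is a condition containing $a$. ∎

An *$n$-base* is a pair $(M,b)$, where $M$ is a frame of size at most $\kappa$ and $b\in Q_n$ lies over $M$, such that:

> $(*)$ If $a\subseteq Z_n$ lies over a frame $A$ of size less than $\kappa$, and $a\cup b$ is consistent, then some $\pi\in\Gamma_{A\cap M}$ has $\pi A\subseteq M$ and $\pi a\subseteq b$.

By Lemma 2, $|b|\le\kappa$. By (F3), $(M,b\cap Z_i)$ is an $i$-base for $i\le n$, with the same $\kappa$.

**Lemma 4.** Let $p\in Q_n$, and let $M_0$ be a frame of size at most $\kappa$. There is an $n$-base $(M,b)$ such that $M_0\subseteq M$, the set $p\cup b$ is consistent, and $b$ contains every atom of $p$ over $M_0$.

*Proof.* Start with $(q,M)=(p,M_0)$. We enlarge both, keeping $q\in Q_n$ and $|M|\le\kappa$, and taking unions at limits.

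A *problem* is a triple $(D,A,a)$, where $D\subseteq A$ are frames of size less than $\kappa$, $D\subseteq M$, and $a\subseteq Z_n$ lies over $A$. By Lemma 2 and $\kappa^{<\kappa}=\kappa$, there are at most $\kappa$ problems up to moving $(A,a)$ by $\Gamma_D$.

To treat a problem, take a frame $B\supseteq M$ over which $q$ lies. Use (L2) to move $(A,a)$ by $\Gamma_D$ to $(A',a')$ with $A'\cap B=D$.

- If $q\cup a'$ is consistent, enlarge $q$ to contain $a'$, and enlarge $M$ to contain $A'$.
- Otherwise, Lemma 3 gives $u\subseteq q$ of size less than $\kappa$ with $u\cup a'$ inconsistent. Enlarge $M$ so that $u$ lies over it.

Perform $\kappa$ rounds. In each round, treat representatives of all problems present at its start. Then enlarge $M$ so that the atoms of $q$ over the current $M$ have their required witnesses in $q$ over the new $M$.

At the end, let $b$ consist of the atoms of $q$ over $M$. Since $\kappa$ is regular and uncountable, $b$ is a condition, and every problem for the final $M$ has been treated.

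To check $(*)$, suppose $a\cup b$ is consistent and put $D=A\cap M$. If the treatment of $(D,A,a)$ used the first alternative, we are done. Otherwise $u\subseteq b$ lies over $B'=B\cap M$, and $A\cap B'=A'\cap B'=D$. By (L3), an element of $\Gamma$ sends the consistent set $u\cup a$ to the inconsistent set $u\cup a'$. This is impossible. ∎

**Lemma 5.**

1. Let $(M,b)$ be an $n$-base. Suppose $a_0,a_1\subseteq Z_n$ are consistent, contain $b$, and lie over frames $A_0,A_1$ with $A_0\cap A_1=M$. Then $a_0\cup a_1$ is consistent.
2. In Lemma 4, suppose $(p,c)\Vdash\varphi$ in $Q_n\times\mathbb C$, where $c$ lies over $M_0$ and $\Gamma_{M_0}$ fixes the names in $\varphi$. Then $(b,c)\Vdash\varphi$.
3. Let $\dot F$ belong to a task of level $n+1$. If $p\in Q_n$ and $(p,0)\Vdash e^{\dot g}\in\dot F$, then some extension of $p$ in $Q_n$ contains a witness for $e$.

*Proof.* (1) By Lemma 3, it suffices to consider $u_0\cup u_1$, where $u_l\subseteq a_l$ has size less than $\kappa$. Choose frames $B_l\subseteq A_l$ of size less than $\kappa$ with $u_l$ over $B_l$. Adding $D=(B_0\cap M)+(B_1\cap M)$ to both, we may assume $B_0\cap M=B_1\cap M=D$.

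By $(*)$, some $\pi\in\Gamma_D$ has $\pi B_1\subseteq M$ and $\pi u_1\subseteq b$. Both $B_1$ and $\pi B_1$ meet $B_0$ in $D$. By (L3), an element of $\Gamma$ sends $u_0\cup u_1$ into $u_0\cup b\subseteq a_0$.

(2) Take $q\in Q_n$ containing $p\cup b$, and let $(q',c')\le(b,c)$. By (L2) and part 1, some $\pi\in\Gamma_M$ makes $\pi q\cup q'$ consistent. Since $(\pi q,c)\Vdash\varphi$, some extension of $(q',c')$ forces $\varphi$.

(3) Apply part 2 with $\kappa=\kappa_n$ and with $M_0$ containing $E$ and the supports of the members of $e$. The resulting $b$ is a witness, and $p\cup b$ is consistent. ∎

## 7. The symmetric model

Let $G\times g$ be generic for $Q\times\mathbb C$. Consider the groups $\Gamma_E$, where $E$ is a countable frame contained in some $S_{\le n}$. They generate a normal filter of subgroups of $\Gamma$. Let $N\models\mathrm{ZF}$ be the resulting symmetric extension.

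The poset $Q$ adds no countable sequences, and $\mathbb C$ remains ccc. So every real of $V[G\times g]$ has a name in $\mathcal N$ and belongs to $N$. By (F3), $p\mapsto p\cap Z_n$ is a projection from $Q$ to $Q_n$.

**Lemma 6.** Let $A\in N$ be a set of reals, of finite sets of reals, or of pairs consisting of a real and an ordinal. Then, for some $n\ge1$ and some countable frame $E\subseteq S_{\le n}$, the set $A$ has a $Q_n\times\mathbb C$-name fixed by $\Gamma_E$.

*Proof.* Take a $Q\times\mathbb C$-name $\dot A$ fixed by such a $\Gamma_E$. Let $\eta$ range over the canonical names for objects of the relevant form, built from $\mathcal N$ and ordinals below a suitable bound.

Suppose $(p,c)\Vdash\eta\in\dot A$ and $(p',c')\le(p\cap Z_n,c)$. Choose $\pi\in\Gamma$ that is the identity on $S_{\le n}$ and moves the labels $t$ so that no task of level above $n$ occurs in both $\pi p$ and $p'$. Then $\pi p\cup p'$ is a condition, and $(\pi p,c)\Vdash\eta\in\dot A$. Hence $(p\cap Z_n,c)\Vdash\eta\in\dot A$.

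So $\{(\eta,(q,c)):q\in Q_n,\ (q,c)\Vdash\eta\in\dot A\}$ is the required name. ∎

**Lemma 7.** In $N$, every complex $F$ of the chosen kind has a solution.

*Proof.* Take a name $\dot F$ from Lemma 6. We may assume it is forced to be of the chosen kind, by letting it denote the complex of all finite sets whenever it is not. Choose a task $T=(E,W(\dot F),t)$ of level $n+1$, and put
$$\dot I_T=\{(\tau,(p,c)):p\in Q,\ (c,\tau)\in p(T)\}.$$
This name is hereditarily symmetric, being fixed by $\Gamma_{E+\langle t\rangle}$. The witnesses ensure that $[I_T]^{<\omega}\subseteq F$.

Suppose $(p,c)\Vdash[\dot I_T\cup\{\tau\}]^{<\omega}\subseteq\dot F$, where $\tau\in\mathcal N$, and put $y=(c,\tau)$. For each finite $e\subseteq p(T)$, the condition $(p,0)$ forces $(e\cup\{y\})^{\dot g}\in\dot F$. Indeed, if $c\not\subseteq g$, this set is just $e^g$. The projection $(p\cap Z_n,0)$ forces the same statement.

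By Lemma 5(3) and (F1), extend $p\cap Z_n$ to $q\in Q_n$ containing witnesses for all these sets $e\cup\{y\}$. Then $p\cup q\cup\{(T,y)\}$ is a condition. Together with $c$, it forces $\tau\in\dot I_T$. By density, $I_T$ is maximal. ∎

Thus $N$ satisfies SC, CQ or EQ, according to the chosen kind.

## 8. The three failures

Each argument below begins in the same way. Suppose $N$ contains the object to be excluded. Give it a $Q_n\times\mathbb C$-name fixed by $\Gamma_E$, using Lemma 6. Since the models involved have the same reals, some $(p,c)\in Q_n\times\mathbb C$ forces that it has the relevant property. We may assume $c(w)=1$ for some $w$.

Put $\kappa=\kappa_n$. By Lemma 5(2), there is an $n$-base $(M,b)$ with $E+\operatorname{dom}c\subseteq M$ such that $(b,c)$ forces this property. Choose $v_k\in S_0$, for $k<\omega$, linearly independent over $M$. Let $\tau\in\mathcal N$ name $\{k:g(v_k)=1\}$.

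### 8.1. WO fails

Suppose $(b,c)$ forces that $\dot f$ injects the reals into the ordinals. Take $(q,d)\le(b,c)$ forcing $\dot f(\tau)=\xi$ for some ordinal $\xi$. Let $q,d,\tau$ lie over a frame $A\supseteq M$, and choose $\pi\in\Gamma_M$ with $\pi A\cap A=M$.

By Lemma 5(1), $q\cup\pi q$ is consistent. Also $d\vee\pi d$ exists. So some extension of $(b,c)$ forces $\dot f(\tau)=\xi=\dot f(\pi\tau)$. But $\tau\ne\pi\tau$ is forced, since the vectors $v_k+\pi v_k$ are linearly independent.

This contradiction, for kind SC, proves Theorem C(1).

### 8.2. For kind CQ, there is no nonprincipal ultrafilter on ω

Suppose $(b,c)$ forces that $\dot U$ is a nonprincipal ultrafilter. By Lemma 5(2), find an $n$-base $(A,q)$ and a condition $d\supseteq c$ such that $M\subseteq A$, $b\subseteq q$, both $d$ and $\tau$ lie over $A$, and $(q,d)$ decides "$\tau\in\dot U$".

We will amalgamate an even number of copies of $(q,d)$ so that the copies of $\tau$ have cofinite symmetric difference.

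**Many independent copies.** Put $m=2^{n+1}$ and $\theta=\kappa^{+m}<\lambda$. Using (L2), Lemma 5(1) and (F1), recursively choose $\pi_\alpha\in\Gamma_M$ for $\alpha<\theta$, together with an increasing sequence of conditions containing the copies $\pi_\alpha q$. At each step, make $\pi_\alpha A$ meet a frame for everything constructed so far exactly in $M$.

The spaces $\pi_\alpha A/M$ then form a direct sum, and one condition $r^*\in Q_n$ contains every $\pi_\alpha q$.

For finite $s\subseteq\theta$, use (F2) to choose a condition $q_s\subseteq r^*$ over a frame $A_s\supseteq M$ of size at most $\kappa$. Make both increase with $s$, and arrange that $\pi_\alpha q\subseteq q_{\{\alpha\}}$ and $\pi_\alpha A\subseteq A_{\{\alpha\}}$.

Let $H(s)$ be the set of $\alpha$ such that some vector of $A_s\cap\sum_\beta\pi_\beta A$ has a nonzero component in $\pi_\alpha A/M$. Then $|H(s)|\le\kappa$.

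Kuratowski's free set theorem [K] gives an $m$-element set $u\subseteq\theta$ with
$$H(s)\cap u\subseteq s\qquad\text{for all }s\subseteq u.$$
(To prove this by induction on $m$, take an $H$-closed set $D$ of size $\kappa^{+(m-1)}$ and some $\alpha\notin D$. Apply the inductive hypothesis on $D$ to $s\mapsto(H(s)\cup H(s\cup\{\alpha\}))\cap D$, and add $\alpha$.)

**Imposing a relation.** Since $\operatorname{dom}d$ is finite, there is $k_0$ such that the span of $\{v_k:k\ge k_0\}$ meets $M+\operatorname{dom}d$ trivially. Let $K\subseteq A_u$ be spanned by the vectors
$$w+\sum_{\alpha\in u}\pi_\alpha v_k\qquad(k\ge k_0).$$
Every nonzero element of $K$ has a nonzero $\alpha$-component for every $\alpha\in u$. Hence $K\cap A_s=0$ for all $s\subsetneq u$.

Choose a grading-preserving linear map $\rho:A_u\to S$ that has kernel $K$ and is the identity on $M$. For $s\subsetneq u$, extend $\rho|A_s$ to $\rho_s\in\Gamma_M$. Put $\sigma_\alpha=\rho_{\{\alpha\}}\pi_\alpha$ for $\alpha\in u$.

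By independence over $M$, the conditions $\pi_\alpha d$, for $\alpha\in u$, have a common extension with domain $\sum_{\alpha\in u}\pi_\alpha\operatorname{dom}d$. By the choice of $k_0$, this domain meets $K$ trivially. Transporting that extension by $\rho$ gives $d'\in\mathbb C$ extending every $\sigma_\alpha d$.

Now put
$$r=\bigcup_{i=1}^n\ \bigcup_{\substack{s\subseteq u\\|s|\le2^{n-i}}}\rho_s(q_s\cap Z_i).$$
This set contains every $\sigma_\alpha q$. We check that it is a condition.

If $s\subseteq s'\subsetneq u$, then $\rho_s$ and $\rho_{s'}$ agree on $q_s$. So any two atoms of $r$ of level $i$ lie in a single condition $\rho_sq_s$ with $|s|\le2^{n-i+1}<m$. If they belong to the same task, they have a witness inside $\rho_s(q_s\cap Z_{i-1})$, which is contained in $r$. The same holds for single atoms.

For a complex of cliques, the union of witnesses for the subsets of $e$ of size at most two is a witness for $e$. Hence $r\in Q_n$.

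The condition $(r,d')$ forces that the $m$ reals $\sigma_\alpha\tau$ are either all in $\dot U$ or all outside it. Membership in an ultrafilter is a homomorphism from $(\mathcal P(\omega),\triangle)$ to $\mathbb F_2$. Since $m$ is even, their symmetric difference is outside $\dot U$.

However, $\sum_{\alpha\in u}\sigma_\alpha v_k=w$ for $k\ge k_0$, and $d'(w)=1$. So their symmetric difference is cofinite, a contradiction.

SC yields a nonprincipal ultrafilter, as a solution of the complex of finite families with infinite intersection. So SC fails in $N$. This proves Theorem C(2).

### 8.3. For kind EQ, CQ fails

Here a stronger amalgamation property holds. Call two $i$-bases $(A_0,p_0)$ and $(A_1,p_1)$ *aligned* if there is an $i$-base $(A_0\cap A_1,a)$ with $a\subseteq p_0\cap p_1$.

**Lemma 8.** Let $j\le i\le n$, and let $(A_l,p_l)$ be finitely many pairwise aligned $i$-bases. If $r\in Q_j$ contains every $p_l\cap Z_j$, then $r\cup\bigcup_lp_l$ is consistent.

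*Proof.* Use induction on $i$; the case $i=j$ is trivial. For $i>j$, the inductive hypothesis lets us assume that $r\in Q_{i-1}$ contains every $p_l\cap Z_{i-1}$.

Consider a task $T$ of level $i$, and write $\sim$ for its named equivalence relation. By Lemma 5(3) and (F1), it suffices to show that $(r,0)$ forces $(\bigcup_lp_l(T))^{\dot g}$ to be a partial transversal.

Suppose it does not. After renumbering, there are $y_l=(c_l,\tau_l)\in p_l(T)$ for $l=0,1$, and $(r',d)\le(r,0)$ with $d\supseteq c_0,c_1$, such that
$$(r',d)\Vdash\tau_0\ne\tau_1\ \wedge\ \tau_0\sim\tau_1.$$
By Lemma 5(2), we may replace $r'$ so that $(B,r')$ is an $(i-1)$-base, with $B\supseteq A_0+A_1+\operatorname{dom}d$ and $r'\supseteq(p_0\cup p_1)\cap Z_{i-1}$. Let $(D,a)$ witness the alignment, where $D=A_0\cap A_1$. The frame $E$ and the label $t$ of $T$ lie in $D$.

Choose $\pi\in\Gamma_{A_1}$ with $\pi B\cap B=A_1$. Then $\pi A_0\cap B=A_0\cap\pi B=D$. By Lemma 5(1) and Lemma 4, there is an $i$-base $(C,q)$ with $A_0+\pi A_0\subseteq C$ and $p_0\cup\pi p_0\subseteq q$. By (L2), arrange that $C\cap(B+\pi B)=A_0+\pi A_0$.

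The three $(i-1)$-bases
$$(B,r'),\qquad(\pi B,\pi r'),\qquad(C,q\cap Z_{i-1})$$
are pairwise aligned: their frames meet in $A_1$, $A_0$ and $\pi A_0$. By the inductive hypothesis with $j=0$, they have a common extension $r^*\in Q_{i-1}$.

The condition $(r^*,d\vee\pi d)$ forces $\tau_0\sim\tau_1\sim\pi\tau_0$. Since $y_0,\pi y_0\in q(T)$ and $r^*$ contains their witness, it forces $\tau_0=\pi\tau_0$. By (1), there are $d^*\supseteq d\vee\pi d$ and $\nu\in\mathcal N$ over $D$ with $d^*\Vdash\tau_0=\nu$. Both names lie over $A_0$, so $d_0=d^*|A_0$ already forces this.

Apply $(*)$ for $(D,a)$ to the atom $(T,y_0)$, using a countable frame $A\subseteq A_0$ over which this atom, $d_0$ and $\nu$ lie. We obtain $\sigma\in\Gamma_{A\cap D}$ with
$$\sigma A\subseteq D,\qquad \sigma y_0\in a(T)\subseteq p_1(T),\qquad \sigma d_0\Vdash\sigma\tau_0=\nu.$$
The common domain of $\sigma d_0$ and $d^*$ lies in $D\cap\operatorname{dom}d_0$, which $\sigma$ fixes pointwise. So these two conditions are compatible.

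Now $(r^*,d^*\vee\sigma d_0)$ forces that $\sigma\tau_0$ and $\tau_1$ are distinct and equivalent. But $d^*\vee\sigma d_0$ extends $\sigma c_0$ and $c_1$, and $r^*$ contains a witness for $\{\sigma y_0,y_1\}\subseteq p_1(T)$. This is a contradiction. ∎

Fix an injective arithmetical coding of pairs $(\{x,y\},\varepsilon)$ by reals $\langle\{x,y\},\varepsilon\rangle$, where $x\ne y$ are reals and $\varepsilon\in\{0,1\}$, such that $x$ and $y$ are computable from the code. Consider the equivalence relation whose only nontrivial classes are
$$\{\langle\{x,y\},0\rangle,\ \langle\{x,y\},1\rangle\}.$$
Let $T$ be a task of level 1 for this relation. In $N$, define a graph by joining $x$ and $y$ when $\langle\{x,y\},1\rangle\in I_T$.

Suppose this graph has a maximal clique in $N$. Carry out the common setup, with the support of $T$ included in $E$. Thus $(b,c)$ forces that $\dot J$ is a maximal clique.

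For every $\nu\in\mathcal N$ over $M$, add to $b$ an atom $(T,(0,\eta_\nu))$, where $\eta_\nu$ names $\langle\{\tau,\nu\},1\rangle$. The result is a condition. Indeed, witnesses at level 1 are empty, the new codes do not conflict with each other, and their classes miss $V[g|M]$.

This condition forces $\tau$ to be adjacent to every real of $V[g|M]$. Together with $c$, it therefore forces $\dot J\not\subseteq V[g|M]$.

By Lemma 5(2), there are an $n$-base $(A,q)$ with $M\subseteq A$ and $b\subseteq q$, and $d\supseteq c$ and $\tau'$ over $A$, such that
$$(q,d)\Vdash\tau'\in\dot J\setminus V[g|M].$$
Choose $\pi\in\Gamma_M$ with $\pi A\cap A=M$. By (1), $d\vee\pi d$ forces that $\tau'\ne\pi\tau'$ and that the class of $\langle\{\tau',\pi\tau'\},0\rangle$ misses both $V[g|A]$ and $V[g|\pi A]$. Let $\eta\in\mathcal N$ name this code below $d\vee\pi d$.

The set $q\cup\pi q$ is consistent by Lemma 5(1). It follows that
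$$r=\big((q\cup\pi q)\cap Z_1\big)\cup\{(T,(d\vee\pi d,\eta))\}$$
belongs to $Q_1$.

The bases $(A,q)$ and $(\pi A,\pi q)$ are aligned. By Lemma 8, some condition contains $r\cup q\cup\pi q$. Together with $d\vee\pi d$, it forces that $\tau'$ and $\pi\tau'$ are distinct nonadjacent members of the clique $\dot J$. This contradiction proves Theorem C(3). ∎
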